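# Graphs model every combinatorial homotopy theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsushita constructed a model structure on the category of graphs that is Quillen equivalent to $\mathbb Z_2$-spaces. We prove that every combinatorial model category is Quillen equivalent to a model structure on this same category. We also identify the homotopy theory detected by the Hom complexes of any family of finite connected test graphs of bounded diameter. As a consequence, Matsushita's theorem holds in its original form for every finite group, with $K_2$ replaced by an explicit graph of diameter two.

## 1. Introduction

A *graph* is a set with a symmetric relation $\sim$. Loops and infinite graphs are allowed. Let $\mathcal G$ be the category of graphs and homomorphisms, and let $\mathbf 1$ be the looped vertex.

### Previous results

Matsushita [M2] proved that $\mathcal G$ has a model structure whose weak equivalences are the maps inducing $\mathbb Z_2$-homotopy equivalences of box complexes $\operatorname{Hom}(K_2,-)$. He showed that
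$$\operatorname{Ex}^3\operatorname{Sing}(K_2,-):\mathcal G\to\mathbf{sSet}^{\mathbb Z_2}$$
is a right Quillen equivalence. Using $\mathbf 1$ in place of $K_2$, he also obtained a model for spaces. His argument requires a strong condition, called (A), on the test graph. He suggested that $\mathbf 1$ and $K_2$ are essentially the only natural examples satisfying it.

Minichiello [Mi] proved that the model for spaces is proper, and constructed equivalent structures on reflexive graphs and simplicial complexes. Droz [Dr] constructed many model structures on finite graphs, including one that models the homomorphism order. For other categories of graphs, with cubical weak equivalences, Carranza and Kapulkin [CK] obtain homotopy $n$-types, and Eldridge, Ivanov, Xu, Yau and Zhang [EIXYZ] obtain spaces from directed graphs.

Free $\mathbb Z_2$-complexes were realized as Hom complexes by Csorba [Cs], free $S_n$-complexes by Dochtermann and Schultz [DS], and further free actions and all $\mathbb Z_2$-complexes by Matsushita [M2]. Dochtermann [Do] proved non-equivariant universality for every finite connected $T$ with an edge. He asked whether a given $\operatorname{Aut}(T)$-complex can be realized as $\operatorname{Hom}(T,G)$.

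### New results

A model category is *combinatorial* if it is locally presentable and cofibrantly generated.

**Theorem A.** *For every combinatorial model category $\mathcal M$, there are a left proper combinatorial model structure on $\mathcal G$, a model category $\mathcal P$, and left Quillen equivalences*
$$\mathcal M\longleftarrow\mathcal P\longrightarrow\mathcal G .$$
*Every $\times$-homotopy equivalence of graphs is a weak equivalence in this structure.*

Thus graphs model spectra, chain complexes, $\infty$-categories, and indeed every presentable $\infty$-category [L, A.3.7.6]. Conversely, every cofibrantly generated model structure on $\mathcal G$ is combinatorial. So Theorem A determines exactly which homotopy theories such structures present.

The weak equivalences in Theorem A depend on an encoding of $\mathcal M$. The next two theorems concern the weak equivalences defined directly by Hom complexes.

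For $r\ge2$, an *$r$-test graph* is a finite connected graph of diameter at most $r$ with at least one edge, possibly a loop. Write $S(T,G)=\operatorname{Sing}(T,G)$ for the simplicial model of $\operatorname{Hom}(T,G)$ recalled in §2. A set-indexed family $\mathcal T$ of graphs forms a simplicial category with mapping spaces $S(T,T')$. Let $\operatorname{Pre}(\mathcal T)$ be the category of simplicial functors $\mathcal T^{op}\to\mathbf{sSet}$, with the projective model structure. A graph homomorphism $f$ is a *$\mathcal T$-equivalence* if $S(T,f)$ is a weak equivalence for all $T\in\mathcal T$.

**Theorem B.** *Let $\mathcal T$ be a family of $r$-test graphs, and let $2^{k-2}\ge r$. Then $\mathcal G$ has a proper combinatorial model structure whose weak equivalences are the $\mathcal T$-equivalences. The functor*
$$R:\mathcal G\to\operatorname{Pre}(\mathcal T),\qquad RG=\operatorname{Ex}^kS(-,G),$$
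*creates its fibrations and is a right Quillen equivalence.*

The case $\mathcal T=\{K_2,\mathbf 1\}$, $k=3$ gives Matsushita's main theorem, together with properness. Theorem B needs no analogue of condition (A), and it yields a necessary and sufficient criterion for Dochtermann's question (Corollary 3.1). The diameter bound cannot be dropped (Proposition 3.2).

**Theorem C.** *For every finite group $\Gamma$ there is a finite loopless right $\Gamma$-graph $T$ of diameter $2$, with $\operatorname{Aut}(T)\cong\Gamma$, that has the following properties.*

1. *The maps inducing $\Gamma$-homotopy equivalences on $\operatorname{Hom}(T,-)$ are the weak equivalences of a proper combinatorial model structure on $\mathcal G$.*
2. *The functor $\operatorname{Ex}^3S(T,-):\mathcal G\to\mathbf{sSet}^\Gamma$ is a right Quillen equivalence.*
3. *For every $\Gamma$-simplicial set $K$, free or not, there is a graph $G$ with $|\operatorname{Hom}(T,G)|\simeq_\Gamma|K|$. If $K$ is finite, $G$ can be chosen finite.*

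### Sources of the ideas

The collar arguments of §2 adapt those of [M2], which use the strong homotopy theory of Barmak and Minian [BM]. We prove the versions we need. Theorem B follows the pattern of Elmendorf's theorem [E] and its generalization by Dwyer and Kan [DK]. The use of rigid building blocks comes from the theory of full embeddings due to Hedrlín, Pultr and others [PT].

A full embedding alone does not transport a model structure, because cells must be attached to arbitrary graphs. Sections 5 and 6 deal with this problem. Theorem A does not depend on §3.

## 2. Preliminaries and collars

The category $\mathcal G$ is locally finitely presentable and cartesian closed. Colimits are computed on vertex sets, and their edges are the images of edges. A graph is *reflexive* if every vertex has a loop. Let $\Sigma^n$ be the reflexive complete graph on $\{0,\dots,n\}$. Let $I_n$ be the reflexive path on the same set, with endpoints $\partial I_n$. Put
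$$S(T,G)_n=\mathcal G(T\times\Sigma^n,G).$$

Homomorphisms $f,g$ are *adjacent* if $u\sim v$ implies $f(u)\sim g(v)$. An $n$-simplex of $S(T,G)$ is an $(n+1)$-tuple of pairwise adjacent homomorphisms. Termwise composition enriches $\mathcal G$ over simplicial sets.

Two maps $T\to G$ are *homotopic* (or $\times$-homotopic) if they have the same class in $[T,G]=\pi_0S(T,G)$. Equivalently, they are the ends of a map $T\times I_n\to G$ for all large $n$. The functor $S(T,-)$ preserves limits, injections and homotopy equivalences. For finite $T$ it also preserves filtered colimits.

For a simplicial set $K$, let $AK$ be the reflexive graph on $K_0$ whose edges come from $1$-simplices. Then
$$\mathcal G(T\times AK,G)\cong\mathbf{sSet}(K,S(T,G)).$$
Kan's functor $\operatorname{Ex}$ is right adjoint to barycentric subdivision $\operatorname{Sd}$. It preserves filtered colimits, and there is a natural weak equivalence $\mathrm{id}\to\operatorname{Ex}$.

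We use the following published results.

* **Hom complexes** ([M1]; [M2, §3.1]). There is a natural homotopy equivalence $|S(T,G)|\to|\operatorname{Hom}(T,G)|$. It is a $\Gamma$-homotopy equivalence when a finite group $\Gamma$ acts on $T$.
* **Transfer** [H, 11.3.2]. Let $L:\mathcal M\rightleftarrows\mathcal N:R$ be an adjunction, with $\mathcal M$ cofibrantly generated by $I,J$ and $\mathcal N$ locally presentable. Suppose $R$ sends relative $LJ$-cell complexes to weak equivalences. Then $\mathcal N$ has a model structure generated by $LI,LJ$, whose weak equivalences and fibrations are created by $R$.
* **Elmendorf's theorem** [E, St]. Let $\mathcal O_\Gamma$ be the orbit category. The fixed-point functor $\operatorname{Fix}:\mathbf{sSet}^\Gamma\to\operatorname{Pre}(\mathcal O_\Gamma)$ creates the weak equivalences and fibrations of $\mathbf{sSet}^\Gamma$ and is a right Quillen equivalence. Every $\Gamma$-simplicial set is cofibrant.
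* **Dugger's theorem** [Du]. Every combinatorial model category receives a left Quillen equivalence from a left Bousfield localization, at a set of maps, of the projective structure on $\mathbf{sSet}^{D^{op}}$ for some small category $D$.
* **Rigid relations** [VPH]. Every set carries a binary relation whose only endomorphism is the identity.

A graph $N$ *deforms onto* an induced subgraph $H$ if there is a finite sequence of successively adjacent endomorphisms of $N$, all fixing $H$ pointwise, from the identity to a map with image in $H$. An induced subgraph $H\subset G$ is *$r$-collared* if some induced subgraph $N\subset G$ contains all vertices at distance at most $r$ from $H$ and deforms onto $H$. In that case $T\times H\subset T\times G$ is also $r$-collared, with collar $T\times N$.

An injective homomorphism $H\to G$ is *$r$-flat* if, for every map $H\to Y$ and every $r$-test graph $T$, the map
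$$S(T,Y)\cup_{S(T,H)}S(T,G)\longrightarrow S(T,Y\cup_HG)\tag{1}$$
is a weak equivalence. In other words, $S(T,-)$ sends the pushout to a homotopy pushout.

**Lemma 2.1.** *An $r$-collared inclusion is $r$-flat. The $r$-flat maps are closed under pushouts, transfinite compositions and retracts.*

*Proof.* Let $N$ be a collar of $H\subset G$, and put $X=Y\cup_HG$ and $Y'=Y\cup_HN$. Then $Y'$ is an induced subgraph of $X$. It contains all vertices at distance at most $r$ from $Y$, since a shortest path to $Y$ lifts to a path to $H$. Extending the deformation of $N$ by the identity deforms $Y'$ onto $Y$.

The graph $T\times\Sigma^n$ is connected, of diameter at most $\max(2,\operatorname{diam}T)\le r$. Hence a map $T\times\Sigma^n\to G$ that does not land in $N$ misses $H$. Likewise, a map to $X$ that does not land in $Y'$ misses $Y$. The isomorphism of induced subgraphs $G\setminus H\cong X\setminus Y$ therefore gives a bijection
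$$S(T,G)_n\setminus S(T,N)_n\;\cong\;S(T,X)_n\setminus S(T,Y')_n .$$
So the right square below is a pushout along an injection:
$$\begin{array}{ccccc}S(T,H)&\to&S(T,N)&\to&S(T,G)\\ \downarrow&&\downarrow&&\downarrow\\ S(T,Y)&\to&S(T,Y')&\to&S(T,X).\end{array}$$
The horizontal maps of the left square are weak equivalences. Thus the rectangle is a homotopy pushout.

Closure under pushouts and finite compositions follows from the pasting law for homotopy pushouts. At limit ordinals, use that $S(T,-)$ preserves filtered colimits and that weak equivalences of simplicial sets are stable under them. Finally, let $i:H\to G$ be a retract of a flat map $j:H_1\to G_1$. Then $i$ is a retract under $H$ of the pushout of $j$ along $H_1\to H$. So the maps (1) for $i$ are retracts of weak equivalences. ∎

**Lemma 2.2.** *Let $k\ge2$.*

1. *For every subcomplex $K\subset\Delta^n$, the inclusion $A\operatorname{Sd}^kK\subset A\operatorname{Sd}^k\Delta^n$ is $2^{k-2}$-collared.*
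2. *Both $A\operatorname{Sd}^k\Delta^n$ and $A\operatorname{Sd}^k\Lambda^n_j$ deform onto the vertex $j$.*

*Proof.* We first note the following.

(∗) Monotone maps $f\le g$ between finite posets induce homotopic maps of reflexive comparability graphs. The homotopy is stationary wherever $f=g$.

Indeed, list the domain in a linear extension $x_1,x_2,\dots$. Let $h_t$ equal $f$ on $x_1,\dots,x_t$ and $g$ elsewhere. Each $h_t$ is monotone. The maps $h_{t-1}$ and $h_t$ differ in at most one point, where their values are comparable, so they are adjacent.

For a finite reflexive graph $G$, let $\operatorname{sd}G$ be the reflexive comparability graph of its poset of nonempty cliques. The graph $A\operatorname{Sd}K$ is the comparability graph of the face poset of $K$, and $A\operatorname{Sd}^{t+1}K=\operatorname{sd}(A\operatorname{Sd}^tK)$ for $t\ge1$.

If $f,g$ are adjacent maps of reflexive graphs and $\sigma$ is a clique, then $f(\sigma)\cup g(\sigma)$ is a clique. Apply (∗) to $f(\sigma)\subset f(\sigma)\cup g(\sigma)\supset g(\sigma)$. It follows that if $N$ deforms onto $H$, then $\operatorname{sd}N$ deforms onto $\operatorname{sd}H$. Part 2 now follows by applying (∗) to $\sigma\subset\sigma\cup\{j\}\supset\{j\}$ in the face poset, and then applying $\operatorname{sd}$ repeatedly.

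For part 1, note that $A\operatorname{Sd}K$ is an induced subgraph of $A\operatorname{Sd}\Delta^n$. So it suffices to prove two claims about an induced subgraph $H$ of a finite reflexive graph $G$.

First, $\operatorname{sd}H\subset\operatorname{sd}G$ is $1$-collared. The cliques meeting $H$ form a collar, by (∗) applied to $\sigma\cap H\subset\sigma$.

Second, if $N$ is an $r$-collar of $H$, then $\operatorname{sd}N$ is a $2r$-collar of $\operatorname{sd}H$. To see this, consider a walk $\sigma_0,\dots,\sigma_{2r}$ in $\operatorname{sd}G$ with $\sigma_0\subset H$. The larger of $\sigma_{2t+1},\sigma_{2t+2}$ is a clique meeting $\sigma_{2t}$. By induction, every vertex of $\sigma_{2t}$ is within distance $t$ of $H$. Hence $\sigma_{2r}\subset N$. ∎

## 3. The homotopy theory detected by Hom complexes

*Proof of Theorem B.* The presheaf structure on $RG$ comes from composition, the map $\mathrm{id}\to\operatorname{Ex}^k$, and the fact that $\operatorname{Ex}^k$ preserves products. The functor $R$ preserves limits and filtered colimits, and both categories are locally presentable. So $R$ has a left adjoint $L$. Put $h_T=S(-,T)$ for $T\in\mathcal T$. The enriched Yoneda lemma gives
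$$L(h_T\times K)=T\times A\operatorname{Sd}^kK.$$
The generating cofibrations $I$ and generating trivial cofibrations $J$ of $\operatorname{Pre}(\mathcal T)$ are the products of the $h_T$ with boundary inclusions and horn inclusions, respectively.

*Existence.* By Lemmas 2.1 and 2.2, the maps in $LI$ and $LJ$ are $r$-flat, and those in $LJ$ are homotopy equivalences. Hence pushouts of maps in $LJ$ are $\mathcal T$-equivalences. So are their transfinite compositions, since each $T$ is finite. The transfer theorem applies.

*Properness.* All cofibrations are $r$-flat by Lemma 2.1, which gives left properness. Right properness is inherited from $\operatorname{Pre}(\mathcal T)$, because $R$ preserves pullbacks and creates fibrations and weak equivalences.

*Quillen equivalence.* Since $R$ creates weak equivalences, it suffices to show that the unit $B\to RLB$ is a weak equivalence for every cofibrant $B$. Call a presheaf $B$ *good* if its unit is a weak equivalence.

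The empty presheaf is good. So is $h_T$, whose unit is $S(-,T)\to\operatorname{Ex}^kS(-,T)$. A vertex inclusion $h_T\to h_T\times\Delta^n$ is a weak equivalence, and so is its image under $L$, by Lemma 2.2. Thus $h_T\times\Delta^n$ is good.

Suppose that $B$ and $h_T\times\partial\Delta^n$ are good, and attach a cell $h_T\times\Delta^n$ to $B$. The attaching square is an objectwise homotopy pushout. By flatness, so is its image under $RL$. Hence the new presheaf is good.

The presheaf $h_T\times\partial\Delta^n$ is built from finitely many cells of dimension less than $n$, so it is good by induction on $n$. Therefore every cell attachment preserves goodness. Filtered colimits and retracts also preserve it, so all cofibrant presheaves are good. ∎

Let a finite group $\Gamma$ act on the right of an $r$-test graph $T$. The quotients $T/H$, for $H\le\Gamma$, are again $r$-test graphs, and $S(T/H,G)=S(T,G)^H$. Let $\mathcal T_\Gamma$ be the family of these quotients, indexed by the subgroups $H$. There is a functor
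$$\iota:\mathcal O_\Gamma\to\mathcal T_\Gamma,\qquad \Gamma/H\mapsto T\times_\Gamma\Gamma/H=T/H,$$
and
$$\iota^*S(-,G)=\operatorname{Fix}S(T,G).\tag{2}$$

**Corollary 3.1.** *For every such $T$, the maps inducing $\Gamma$-homotopy equivalences on $\operatorname{Hom}(T,-)$ are the weak equivalences of a proper combinatorial model structure on $\mathcal G$, Quillen equivalent to $\operatorname{Pre}(\mathcal T_\Gamma)$.*

*A $\Gamma$-simplicial set $K$ has the $\Gamma$-homotopy type of some $\operatorname{Hom}(T,G)$ if and only if $\operatorname{Fix}K$ is weakly equivalent to $\iota^*B$ for some $B\in\operatorname{Pre}(\mathcal T_\Gamma)$.*

*Proof.* The first assertion follows from Theorem B and the equivariant Whitehead theorem. By Theorem B, every $B$ is weakly equivalent to some $S(-,G)$. The second assertion then follows from (2) and Elmendorf's theorem. ∎

The following argument is related to the cycle-length obstruction of Carranza, Kapulkin and Kim [CKK]. See also [GS] for $\times$-homotopy equivalences of finite graphs.

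**Proposition 3.2.** *If $\mathcal T$ contains $\mathbf 1$ and all reflexive cycles $C_m$ with $m\ge4$, then no model structure on $\mathcal G$ has the $\mathcal T$-equivalences as its weak equivalences.*

*Proof.* Suppose one exists. Factor the fold map as a cofibration $\mathbf 1\sqcup\mathbf 1\to Y$ followed by a weak equivalence. Since $S(\mathbf 1,Y)$ is connected, the two given vertices are joined by a map $I_m\to Y$ for some $m\ge4$.

Choose $n>m$, and a trivial cofibration $I_n\to Z$ with $Z$ fibrant. As $I_n\to\mathbf 1$ is a homotopy equivalence, $Z\to\mathbf 1$ is a trivial fibration. Hence the endpoint map $\mathbf 1\sqcup\mathbf 1\to I_n\to Z$ extends over $Y$. This gives a walk $w:I_m\to Z$ joining the endpoints of $I_n$. In the contractible space $|S(\mathbf 1,Z)|$, this walk is homotopic to $I_n$ relative to the endpoints.

Push out along the map $I_n\to C_n$ that identifies the endpoints. We obtain a weak equivalence $C_n\to Z'$. The walk $w$ closes up to a map $C_m\to Z'$ representing a generator of
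$$\pi_1|S(\mathbf 1,Z')|\cong\pi_1|S(\mathbf 1,C_n)|\cong\mathbb Z.$$
Since $[C_m,C_n]\to[C_m,Z']$ is onto, this map is homotopic to one that factors through $C_n$. But any map $C_m\to C_n$ misses a vertex, so it factors through a path and gives a null-homotopic loop. This is a contradiction. ∎

## 4. Rigid blocks and finite groups

Fix $m\ge5$ and put $n=2m+1$. Let $D$ be the loopless cycle on $\mathbb Z/n$ with the two chords $\{0,3\}$ and $\{0,7\}$ added. Let $P$ be the loopless complement of $D$. For $1\le i\le m$ put $a_i=2i-1$ and $b_i=2i$. The pairs $\{a_i,b_i\}$ are disjoint non-edges of $P$.

**Lemma 4.1.** *The graph $P$ is not $m$-colourable, and the neighbourhood of each vertex is $(m-1)$-colourable. Any two vertices have a common neighbour. The only endomorphism of $P$ is the identity.*

*Proof.* A triangle of $D$ would contain $0$, whose neighbours $1,3,7,n-1$ are pairwise non-adjacent. So $D$ has no triangles, and colour classes of $P$ have at most two elements. Hence $P$ is not $m$-colourable.

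Pairing consecutive vertices of the cycle shows that $P\setminus\{v\}$ is $m$-colourable. In the same way $P\setminus\{v-1,v,v+1\}$, which contains the neighbourhood of $v$, is $(m-1)$-colourable. Two closed neighbourhoods in $D$ cover at most $9<n$ vertices, and any other vertex is a common neighbour in $P$.

An endomorphism of $P$ cannot miss a vertex, by the colouring statements. It is therefore an automorphism of $P$, and hence of $D$. It fixes $0$, the only vertex of degree $4$ in $D$. On the path $D\setminus\{0\}$ it is the identity or $v\mapsto n-v$. The latter is impossible, because $3$ is adjacent to $0$ in $D$ and $n-3$ is not. ∎

Let $X$ be a set with at most $m$ irreflexive binary relations. Call the elements of the $i$th relation *$i$-arrows*. Define a graph $\Psi X$ on $X\times V(P)$ as follows. Each *block* $\{x\}\times V(P)$ is a copy of $P$. Each $i$-arrow $x\to y$ contributes a *bridge* joining $(x,a_i)$ to $(y,b_i)$. Let $\Psi^+X$ be obtained by adding a loopless apex adjacent to every vertex of $\Psi X$.

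**Lemma 4.2.** *For nonempty $X$ and $Y$, both $S(\Psi X,\Psi Y)$ and $S(\Psi^+X,\Psi^+Y)$ are the discrete set of arrow-preserving maps $X\to Y$.*

*Proof.* We first show that no bridge lies in a triangle of $\Psi Y$. The second coordinate at one end of a bridge determines the second coordinate at the other end. So a vertex has at most one neighbour in any other block, which excludes triangles meeting exactly two blocks. In a triangle meeting three blocks, the second coordinates would alternate between $a_i$ and $b_i$, which is impossible.

The graph $P$ is connected, and each of its edges lies in a triangle. So every map $P\to\Psi Y$ lands in one block, and by rigidity it is the inclusion of that block. Thus a map $\Psi X\to\Psi Y$ has the form $(x,v)\mapsto(fx,v)$. Since $a_i\not\sim b_i$ in $P$, this formula defines a homomorphism exactly when $f$ preserves arrows.

Now let $v$ be a vertex of $\Psi^+Y$ other than the apex. Its neighbourhood consists of its neighbours in its own block, the far ends of its bridges, and the apex. The far ends of the bridges have no neighbours in this set except the apex. So the neighbourhood is $m$-colourable and receives no map from $P$. Consequently, every map $\Psi^+X\to\Psi^+Y$ preserves the apex. Since the apex is loopless, the map restricts to $\Psi X\to\Psi Y$.

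Finally, suppose the maps induced by $f$ and $g$ are adjacent. For an edge $uv$ of $P$ we have $(fx,u)\sim(gx,v)$. This edge cannot be a bridge, so $fx=gx$. Hence both simplicial sets are discrete. ∎

*Proof of Theorem C.* Take $m\ge\max(5,|\Gamma|)$ and index the relations by $\Gamma$. For a left $\Gamma$-set $O$, let $X(O)=O\times\{0,1\}$, with $\gamma$-arrows $(o,0)\to(\gamma o,1)$. An arrow-preserving map $X(O)\to X(O')$ is a pair of functions $f_0,f_1$ with $f_1(\gamma o)=\gamma f_0(o)$ for all $\gamma$ and $o$. This is the same as a $\Gamma$-map $O\to O'$.

Put $T=\Psi^+X(\Gamma)$, with $\Gamma$ acting by right multiplication. It has diameter $2$, and $T/H=\Psi^+X(\Gamma/H)$ naturally in $\Gamma/H$. By Lemma 4.2, $\iota:\mathcal O_\Gamma\to\mathcal T_\Gamma$ is an isomorphism of simplicial categories. In particular $\operatorname{Aut}(T)\cong\Gamma$.

Apply Theorem B to $\mathcal T_\Gamma$ with $r=2$ and $k=3$. As in Corollary 3.1, this gives part 1.

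The functor $R'=\operatorname{Ex}^3S(T,-)$ has the left adjoint $L'K=T\times_\Gamma A\operatorname{Sd}^3K$. By (2), $\operatorname{Fix}\circ R'=\iota^*\circ R$, so $R'$ is right Quillen. Elmendorf's theorem and two-out-of-three for Quillen equivalences give part 2.

Every $K$ is cofibrant and $R'$ preserves all weak equivalences. So the unit $K\to R'L'K$ is a $\Gamma$-weak equivalence. Taking $G=L'K$ gives part 3. ∎

## 5. Lifting model structures from relations to graphs

Let $\mathbf{Rel}$ be the category of sets with three binary relations, not necessarily irreflexive, and arrow-preserving maps. It is locally finitely presentable, and its colimits are computed as in $\mathcal G$. In this section we lift every cofibrantly generated model structure on $\mathbf{Rel}$ to $\mathcal G$.

From now on take $m=5$. Let $\bullet\in\mathbf{Rel}$ be a point with no arrows. For $i=1,2,3$, let $e_i$ consist of two points and one $i$-arrow between them. Put $E_i=\Psi e_i$, which is two copies of $P$ joined by a bridge. The graphs $P,E_1,E_2,E_3$ are $5$-test graphs.

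Define $F:\mathcal G\to\mathbf{Rel}$ as follows. The set of points of $FG$ is $[P,G]$. Its $i$th relation is the image of the map
$$[E_i,G]\to[P,G]\times[P,G]$$
given by restriction to the two blocks.

By Lemma 4.2, $FP=\bullet$ and $FE_i=e_i$. The functor $F$ preserves coproducts, filtered colimits and the terminal object. It sends homotopy equivalences to isomorphisms, so $F(P\times I_n)=\bullet$.

A *cell* is one of the following inclusions $\partial B\to B$:
$$\varnothing\to P,\qquad\varnothing\to E_i,\qquad P\times\partial I_n\to P\times I_n\quad(n\ge12).$$
Each is $5$-collared. For the last, use the collar $P\times(\{0,\dots,5\}\cup\{n-5,\dots,n\})$.

A map is *cellular* if it is a retract of a transfinite composition of pushouts of cells. By Lemma 2.1, cellular maps are $5$-flat. Since $\pi_0$ sends homotopy pushouts to pushouts of sets, we conclude:
$$F\text{ preserves pushouts along cellular maps.}\tag{3}$$

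A map $p:X\to Y$ *lifts strongly* against $j:H\to H'$ if the following holds. For every commutative square from $j$ to $p$, and every diagonal $\delta:FH'\to FX$ of its image under $F$, the original square has a diagonal $d:H'\to X$ with $Fd=\delta$. Call $p$ *tight* if it lifts strongly against all cells.

**Lemma 5.1.** *Tight maps lift strongly against all cellular maps, and they are closed under retracts.*

*Proof.* For a pushout $H\to H\cup_{\partial B}B$ of a cell, lift on $B$ with the prescribed restriction of $\delta$, and glue. The resulting diagonal induces $\delta$ by (3). For a transfinite composition, lift successively, using at limit stages that $F$ preserves filtered colimits. For retracts in either variable, transport the square and $\delta$ along the retract diagram, lift, and compose back. ∎

**Lemma 5.2.** *Let $f:X\to Y$ be a graph homomorphism, and let $FX\xrightarrow{\alpha}Z\xrightarrow{\beta}FY$ be any factorization of $Ff$. Then there are a factorization $X\xrightarrow{j}G\xrightarrow{p}Y$ of $f$, with $j$ cellular, and an isomorphism $\theta:FG\to Z$ such that*
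$$\theta\circ Fj=\alpha,\qquad\beta\circ\theta=Fp.$$
*In addition, either one of the following can be arranged:*

(a) *$p$ is tight;*

(b) *$|G|\le\kappa$, for any given infinite cardinal $\kappa\ge|X|,|Z|$.*

*Proof.* Consider triples $(G,p,\theta)$ with $p:G\to Y$, $\theta:FG\to Z$ and $\beta\theta=Fp$. We start from the triple $(X,f,\alpha)$.

A *problem* for a triple consists of a cell $c:\partial B\to B$ and maps $u:\partial B\to G$, $v:B\to Y$, $\delta:FB\to Z$ such that
$$pu=vc,\qquad\delta\circ Fc=\theta\circ Fu,\qquad\beta\delta=Fv.$$
A *solution* is a map $d:B\to G$ with $dc=u$, $pd=v$ and $\theta\circ Fd=\delta$. By (3), attaching the cells of any set of problems gives a new triple in which those problems have solutions.

We use three kinds of problems.

1. Every point $\delta:\bullet\to Z$ belongs to a problem for $\varnothing\to P$. Choose $v$ to represent $\beta\delta$.
2. Every $i$-arrow $\delta:e_i\to Z$ belongs to a problem for $\varnothing\to E_i$. The map $v$ exists by the definition of the arrows of $FY$.
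3. Suppose $u_0,u_1:P\to G$ satisfy $\theta[u_0]=\theta[u_1]$. Then $pu_0$ and $pu_1$ are homotopic. A homotopy of length $n\ge12$ gives a problem for $P\times\partial I_n\to P\times I_n$. Any solution makes $u_0$ and $u_1$ homotopic.

For (a), attach the cells of all problems, repeat this countably many times, and take the colimit. Each $\partial B$ is finite, so every problem for the colimit comes from a finite stage and has a solution. By 1 and 2, $\theta$ is surjective on points and on each relation. By 3, it is injective. So $\theta$ is an isomorphism, and the solvability of all problems says that $p$ is tight.

For (b), first attach one cell of kind 1 or 2 for each point and each arrow of $Z$. The resulting graph has at most $\kappa$ vertices, and $\theta$ is now surjective on points and on each relation. Then attach one cell for each of the at most $\kappa$ pairs of kind 3. By (3), this second step creates no new points of $FG$, and it identifies all points with the same image in $Z$. So $\theta$ becomes an isomorphism. ∎

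**Proposition 5.3.** *Every cofibrantly generated model structure on $\mathbf{Rel}$ induces a combinatorial model structure on $\mathcal G$ in which a map $f$ is*

* *a weak equivalence if and only if $Ff$ is one;*
* *a cofibration if and only if $f$ is cellular and $Ff$ is a cofibration;*
* *a fibration if and only if $f$ is tight and $Ff$ is a fibration.*

*If the structure on $\mathbf{Rel}$ is left proper, so is the structure on $\mathcal G$.*

*Proof.* Two-out-of-three is immediate. The retract and lifting axioms follow from those of $\mathbf{Rel}$ and Lemma 5.1. Both factorizations follow from those of $\mathbf{Rel}$ and Lemma 5.2(a). Left properness follows from (3). It remains to prove cofibrant generation, which also provides functorial factorizations.

Let $\kappa$ be an infinite cardinal bounding the sizes of the objects that occur in generating sets $I,J$ for $\mathbf{Rel}$. Let $I'$ be a set of representatives of the cofibrations between graphs with at most $\kappa$ vertices. Let $J'\subset I'$ consist of the trivial ones. Suppose that $p:X\to Y$ has the right lifting property against $J'$.

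*The map $p$ is tight.* Take a square $(u,v)$ from a cell $\partial B\to B$ to $p$, and a diagonal $\delta:FB\to FX$ of its image. The objects $F(\partial B)$ and $FB$ are finite, and $F$ preserves filtered colimits. So there is a finite subgraph $X_0\subset X$ containing the image of $u$, such that $\delta$ factors through a map $\delta_0:FB\to FX_0$ under $F(\partial B)$.

Put $X_1=X_0\cup_{\partial B}B$. By (3), the image under $F$ of $X_1\to Y$ factors as
$$FX_1\xrightarrow{(\mathrm{id},\delta_0)}FX_0\longrightarrow FY.$$
Lemma 5.2(b) realizes this factorization by $X_1\to X_2\to Y$ with $|X_2|\le\kappa$. The composite $X_0\to X_2$ is cellular, and $F$ sends it to an isomorphism. So it belongs to $J'$, up to isomorphism. Hence the inclusion $X_0\to X$ extends to a map $\ell:X_2\to X$ over $Y$.

Under the identification $FX_2\cong FX_0$, the map $F\ell$ is the one induced by $X_0\subset X$, and $FB\to FX_2$ is $\delta_0$. Thus $B\to X_2\to X$ is a diagonal inducing $\delta$.

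*The map $Fp$ is a fibration.* Take a square from a map $Z_0\to Z_1$ in $J$ to $Fp$. Apply Lemma 5.2(b) to $\varnothing\to X$ and the factorization $\varnothing\to Z_0\to FX$. This gives a map $G_0\to X$ with $FG_0\cong Z_0$. Apply it again to $G_0\to Y$ and the factorization $Z_0\to Z_1\to FY$. This gives $G_0\to G_1\to Y$.

We have realized the given square as the image under $F$ of a square from $G_0\to G_1$ to $p$. The map $G_0\to G_1$ belongs to $J'$ up to isomorphism. So this square has a diagonal, and applying $F$ solves the original lifting problem.

Thus $J'$ detects fibrations. If $p$ has the right lifting property against all of $I'$, the last argument with $I$ in place of $J$ shows that $Fp$ is a trivial fibration. So $I'$ detects trivial fibrations. ∎

## 6. Encoding presheaves, and the proof of Theorem A

Let $C$ be a small category, and let $\mathcal P=\mathbf{Set}^{C^{op}}$. Write $h_c$ for the representable presheaves. For a presheaf $B$, an element $b\in B(c)$ and a morphism $f:c'\to c$, write $bf\in B(c')$ for the restriction.

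Choose an infinite set $\Omega$ with $|\Omega|\ge|\operatorname{Mor}C|$, a rigid binary relation $\rho$ on $\Omega$, and injections
$$\operatorname{Ob}C\to\Omega,\quad c\mapsto\omega_c,\qquad\qquad\operatorname{Mor}C\times\Omega\to\Omega,\quad(f,z)\mapsto\langle f,z\rangle.$$
Define $U:\mathcal P\to\mathbf{Rel}$ as follows. The points of $UB$ are the triples $(c,b,z)$ with $b\in B(c)$ and $z\in\Omega$. Its arrows are:

* $1$-arrows $(c,b,z)\to(c,b,z')$, for $(z,z')\in\rho$;
* $2$-arrows $(c,b,\omega_c)\to(c,b,z)$, for all $z\in\Omega$;
* $3$-arrows $(c,b,\langle f,z\rangle)\to(c',bf,z)$, for all $f:c'\to c$ and $z\in\Omega$.

Call $\{(c,b)\}\times\Omega$ the *fibre* of $b$. As functors of $B$, the set of points and the three sets of arrows are coproducts of evaluation functors. Hence $U$ preserves colimits. Its right adjoint is given by $VX(c)=\mathbf{Rel}(Uh_c,X)$.

The objects $Uh_c$ are infinite, so $V$ need not preserve filtered colimits. The next lemma shows that it preserves the colimits we need.

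**Lemma 6.1.** *Let $B'\subset B$ be presheaves, let $UB'\to X$ be any map, and put $X'=X\cup_{UB'}UB$. Then the natural map*
$$VX\cup_{B'}B\to VX'$$
*is an isomorphism. Moreover, $V$ preserves transfinite compositions of maps $X\to X'$ of this form, and the unit $B\to VUB$ is an isomorphism.*

*Proof.* The points of $X'$ are those of $X$, together with the fibres of the elements of $B$ outside $B'$. Every arrow of $UB$ that starts in $UB'$ belongs to $UB'$. Therefore every arrow of $X'$ that starts in $X$ is an arrow of $X$. The arrows starting at a new point are exactly the images of the arrows of $UB$ starting there.

Put $o=(c,\mathrm{id}_c,\omega_c)\in Uh_c$. Every point of $Uh_c$ is reached from $o$ by a directed path:
$$o\xrightarrow{\,2\,}(c,\mathrm{id}_c,\langle f,z\rangle)\xrightarrow{\,3\,}(c',f,z).\tag{4}$$
Let $\varphi:Uh_c\to X'$ be a map. If $\varphi(o)\in X$, it follows that $\varphi$ is a map into $X$.

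Otherwise $\varphi(o)$ is a new point with an outgoing $2$-arrow. So $\varphi(o)=(d,b,\omega_d)$ for some object $d$ and some $b\in B(d)\setminus B'(d)$. The $2$-arrows force $\varphi$ to send the fibre of $\mathrm{id}_c$ into the fibre of $b$. The $1$-arrows and the rigidity of $\rho$ then give $\varphi(c,\mathrm{id}_c,z)=(d,b,z)$ for all $z$. In particular $\omega_c=\omega_d$, so $c=d$.

Each new point has at most one outgoing $3$-arrow. By (4), $\varphi$ is therefore the composite $Uh_c\to UB\to X'$ determined by $b$. Distinct elements $b$ give distinct maps. Thus
$$VX'(c)=VX(c)\sqcup\bigl(B(c)\setminus B'(c)\bigr),$$
which proves the first assertion. The case $B'=\varnothing$, $X=\varnothing$ gives the assertion about the unit.

In the colimit of a transfinite composition of such maps, every arrow starting in a stage $X_\alpha$ is an arrow of $X_\alpha$. By (4), a map from $Uh_c$ to the colimit factors through any stage containing the image of $o$. The transition maps are injective, so $V$ preserves the colimit. ∎

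**Theorem 6.2.** *Give $\mathcal P=\mathbf{Set}^{C^{op}}$ any cofibrantly generated model structure in which every cofibration is a monomorphism. Then there are a combinatorial model structure on $\mathcal G$ and a left Quillen equivalence $\Phi:\mathcal P\to\mathcal G$. A graph homomorphism $f$ is a weak equivalence if and only if $VFf$ is one. If $\mathcal P$ is left proper, so is $\mathcal G$.*

*Proof.* **The model structure.** Let $I,J$ be generating sets for $\mathcal P$. By Lemma 6.1, $V$ sends relative $UI$-cell complexes to relative $I$-cell complexes, and likewise for $J$. So the transfer theorem gives a cofibrantly generated model structure on $\mathbf{Rel}$, with weak equivalences and fibrations created by $V$.

Suppose $\mathcal P$ is left proper. Let $X\to X'$ be a relative $UI$-cell complex, and let $X\to Y$ be any map. Induction on the cells, using Lemma 6.1, gives
$$V(Y\cup_XX')\cong VY\cup_{VX}VX'.$$
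Here $VX\to VX'$ is a cofibration, so pushout along $X\to X'$ preserves weak equivalences. Every cofibration out of $X$ is a retract under $X$ of such a map. Hence $\mathbf{Rel}$ is left proper.

Give $\mathcal G$ the model structure of Proposition 5.3. It has the stated weak equivalences, and it is left proper if $\mathcal P$ is.

**The left Quillen functor.** Let $W_i$ be obtained from $E_i$ by gluing a cylinder $P\times I_{12}$, along one end, to each of the two blocks. The inclusion $P\sqcup P\to W_i$ of the two free ends is cellular: first add $E_i$, then attach the two cylinders. By (3), $F$ sends this inclusion to $\bullet\sqcup\bullet\to e_i$.

For $X\in\mathbf{Rel}$ with relations $X^{(1)},X^{(2)},X^{(3)}$, let $QX$ be the pushout of
$$\coprod_{X}P\;\longleftarrow\;\coprod_i\coprod_{X^{(i)}}(P\sqcup P)\;\longrightarrow\;\coprod_i\coprod_{X^{(i)}}W_i .$$
The left map is given by the source and target of each arrow. By (3), there is a natural isomorphism $FQX\cong X$. The functor $Q$ sends an injective map to a cellular map, obtained by attaching copies of $P$ and of the $W_i$.

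Put $\Phi=QU$. For $X=UB$, all the indexing sets in this pushout preserve colimits as functors of $B$. Hence $\Phi$ preserves colimits and has a right adjoint $\Phi^*$. It sends monomorphisms to cellular maps, and $F\Phi\cong U$ is left Quillen. So $\Phi$ is left Quillen.

**The Quillen equivalence.** For a graph $Y$, apply $F$ to the counit $\Phi\Phi^*Y\to Y$. This gives a map $U\Phi^*Y\to FY$, with adjoint
$$\tau:\Phi^*Y\to VFY.$$
If $g:\Phi B\to Y$ has adjoint $\hat g:B\to\Phi^*Y$, then $\tau\hat g$ is adjoint to $Fg:UB\to FY$. That is,
$$\tau\hat g=\bigl(B\xrightarrow{\;\cong\;}VUB\xrightarrow{\;VFg\;}VFY\bigr).\tag{5}$$

Let $Y$ be fibrant. We claim that $\tau$ is a trivial fibration. A lifting problem from a monomorphism $B'\to B$ to $\tau$ amounts to a map $g':\Phi B'\to Y$ together with an extension $\delta:UB\to FY$ of $Fg'$. The map $\Phi B'\to\Phi B$ is cellular, and $Y\to\mathbf 1$ is tight. By Lemma 5.1, $g'$ extends to a map $g:\Phi B\to Y$ with $Fg=\delta$. Then $\hat g$ is the required lift. All cofibrations of $\mathcal P$ are monomorphisms, so the claim follows.

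Now let $g:\Phi B\to Y$ be any map with $Y$ fibrant. By definition, $g$ is a weak equivalence if and only if $VFg$ is one. By (5) and the claim, this holds if and only if $\hat g$ is a weak equivalence. So $(\Phi,\Phi^*)$ is a Quillen equivalence. ∎

*Proof of Theorem A.* Dugger's theorem gives a left Quillen equivalence $\mathcal P\to\mathcal M$, where $\mathcal P$ is a left Bousfield localization of the projective structure on
$$\mathbf{sSet}^{D^{op}}=\mathbf{Set}^{(D\times\Delta)^{op}}$$
for some small category $D$. This localization is left proper and cofibrantly generated. Its cofibrations are the projective cofibrations, which are monomorphisms. Apply Theorem 6.2 with $C=D\times\Delta$. Finally, $F$ sends $\times$-homotopy equivalences to isomorphisms, so they are weak equivalences. ∎
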